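# Relaxation of a Self Interacting Scalar Field to its Self Similar States in an Expanding Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract**: We study the mean field evolution of a self interacting scalar field in four dimensional de Sitter space, whose self similar solutions were found by Braghin, Martin and Vautherin. We prove that these solutions exhaust the late time behaviour. With a suitable smooth cutoff on physical momenta, every regular, homogeneous and isotropic gaussian state evolves for all times and converges to one of them. This holds for any positive coupling, any mass, any cutoff scale and any size of the initial excitation. The convergence is exponential, except possibly at one critical mass. When the cutoff is removed, every solution of the renormalized equations which does not run away also converges. The proof rests on a strict form of the second law of thermodynamics for the Hubble ball.

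&nbsp;

Most calculations in inflationary cosmology take for granted that the expansion erases the initial state of a quantum field. In this letter we prove that it does, at any coupling and arbitrarily far from equilibrium, in the mean field approximation to the functional Schrödinger equation

$$
i\partial_t\Phi=\int d^3x\Big\{-\frac1{2a^3}\frac{\delta^2}{\delta\varphi^2}+\frac a2(\nabla\varphi)^2+a^3\Big(\frac{m_0^2}{2}\varphi^2+\frac{\lambda}{24}\varphi^4\Big)\Big\}\Phi . \tag{1}
$$

Here $a=e^{\chi t}$, and we use units in which Hubble's constant $\chi$ is 1. Braghin, Martin and Vautherin [1] showed that the mean field equations have self similar solutions, which are Bunch–Davies states [2] with a mass fixed by a gap equation. This gap equation has since been studied in detail [3,4]. The spectrum of small fluctuations is known at finite coupling in the three dimensional large $N$ model [5]. Relaxation to an invariant state has been established for free fields [6], order by order in perturbation theory [7], and for light, weakly coupled fields by long wavelength expansions [8,9]. For the complete nonlinear mean field equations, the evidence known to us is numerical [10].

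Our aim is to give a proof for these equations. Inside the Hubble ball, the static hamiltonian of [1] describes a thermal system [11], from which no work can be extracted in a cycle [12]. We use this fact in the spirit of the second law for horizons [13] and of Popov's criterion for feedback systems [14]. The new ingredients are a momentum cutoff which respects it exactly, and a strict version of it which excludes all persistent oscillations.

A homogeneous and isotropic gaussian state, pure or mixed, is described by its mean field $\phi(t)$ and by the symmetrized covariance matrix $\Gamma_k(t)$ of each comoving Fourier mode $(q,\dot q)$. The uncertainty relation reads $\det\Gamma_k\ge e^{-6t}/4$. One has $\Gamma_k(t)=Z_k(t,s)\Gamma_k(s)Z_k(t,s)^T$, where $Z_k$ is the propagator of

$$
\ddot q+3\dot q+(p^2+M^2)\,q=0,\qquad p=ke^{-t}. \tag{2}
$$

The kernel in the expanding frame is $G(p,t)=e^{3t}(\Gamma_k)_{11}$, and the mean field equations are

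$$
M^2=m^2+g(\phi^2+y),\qquad \ddot\phi+3\dot\phi+(m^2+\kappa\phi^2+gy)\,\phi=0, \tag{3}
$$

$$
y=\int x\,d\mu,\qquad x=G-\frac1{2p},\qquad d\mu=w(p)\frac{p^2dp}{2\pi^2}. \tag{4}
$$

For equation (1), $g=\lambda/2$ and $\kappa=g/3$. We also allow $\kappa=g$, which gives the $O(N)$ model at large $N$. The subtracted term $1/2p$ is the kernel of the conformal vacuum, for which $M^2=2$. It is independent of the state and has been absorbed in $m^2$. We write $u=M^2-2$.

For the cutoff function we choose an integer $L\ge1$ and set

$$
w(p)=3\sum_{\ell=0}^{L}(2\ell+1)\int_0^1 j_\ell(pr)^2\,r^2dr . \tag{5}
$$

Since $\sum_0^\infty(2\ell+1)j_\ell^2=1$, we have $0<w\le1$, and $w\to1$ as $L\to\infty$. For $p\le L/2$, $1-w$ is exponentially small in $L$, while $w\simeq3(L+1)^2/2p^2$ at large $p$. Thus $w$ is a smooth cutoff at a physical momentum of order $L$, and $d\mu\le C\,dp$. The function

$$
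\theta(p)=\frac{(p^3w)'}{p^2w}=\frac3w\sum_{\ell\le L}(2\ell+1)j_\ell(p)^2
$$

lies between two positive constants, because $j_0$ and $j_1$ have no common zero and $p^2(j_0^2+j_1^2)\to1$.

The reason for this choice appears after the scale transformation $\mathbf r=a\mathbf x$ of [1]. Expand $r(\varphi-\phi)$ in real spherical harmonics. Each radial field $\psi(t,r)$ of angular momentum $\ell$ has the equal time correlation $\frac2\pi rr'\int G\,j_\ell(pr)j_\ell(pr')\,p^2dp$. Therefore

$$
\frac{4\pi}3\,y=\sum_{\ell\le L}(2\ell+1)\,y_\ell,\qquad y_\ell=\int_0^1\big(\langle\psi^2\rangle-\langle\psi^2\rangle_0\big)\,dr, \tag{6}
$$

where the index 0 refers to the conformal vacuum. The cutoff retains a finite number of complete partial waves in the Hubble ball.

The self similar solutions have constant $\phi=\phi_*$, constant $M^2=\sigma>0$, and

$$
G=G_\sigma(p)=\frac\pi4\,e^{-\pi\,\mathrm{Im}\,\nu}\,|H^{(1)}_\nu(p)|^2,\qquad \nu^2=\frac94-\sigma .
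$$

Let $I(\sigma)$ be the corresponding value of $y$. The Bunch–Davies two point function is the continuation of the Green function of $-\Delta+\sigma$ on the unit four-sphere, on which static time has period $2\pi$ [11]. Thus $2\pi$ times the sum in (6) is the trace, over $\ell\le L$, of a difference of two resolvents. In the eigenspace $-\Delta=n(n+3)$, angular momentum $\ell\le n$ occurs $n-\ell+1$ times. Hence

$$
I(\sigma)=\frac3{8\pi^2}\sum_{\ell\le L}\sum_{n\ge\ell}(2\ell+1)(n-\ell+1)\Big[\frac1{n(n+3)+\sigma}-\frac1{n(n+3)+2}\Big]. \tag{7}
$$

This function is strictly decreasing and strictly convex. It diverges as $\sigma\to0$ and is $O(\ln\sigma)$ at infinity. The gap equations are

$$
\sigma=m^2+g\big(\phi_*^2+I(\sigma)\big),\qquad \big(\sigma-(g-\kappa)\phi_*^2\big)\,\phi_*=0 . \tag{8}
$$

They have exactly one symmetric solution, and no other solution when $\kappa=g$. When $\kappa=g/3$, broken solutions obey $-m^2=\sigma/2+gI(\sigma)$. Let $-m_c^2$ be the minimum of the right hand side. There is no broken solution for $m^2>m_c^2$, one pair $\pm\phi_*$ at $m_c^2$, and two pairs below. Both types of phase structure are familiar from other regularizations [3,4].

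To specify the initial states, let $S$ be the covariance matrix of $\sqrt{2k}\,e^t\big(q,(\dot q+q)/p\big)$. It equals the unit matrix in the conformal vacuum, and $\det S\ge1$. We write

$$
S_{11}=1+2px,\qquad S_{12}=J,\qquad \mathrm{tr}\,S=2+4\varepsilon/p,
$$

so that $\varepsilon/p\ge0$ is the occupation number relative to that vacuum. We call a state regular if

$$
\int_0^1\mathrm{tr}\,\Gamma_k(0)\,k^2dk<\infty,\qquad \sup_{k\ge1}\,k^3\varepsilon(k,0)<\infty . \tag{9}
$$

The second condition implies $S=1+O(k^{-2})$ at $t=0$. Bunch–Davies states of any positive mass are regular. They remain so after arbitrarily strong heating or squeezing which is bounded in $k$ and falls off rapidly. Our main result is the following.

*Let $g>0$, $\kappa\in\{g/3,\,g\}$, $m^2\in\mathbb R$ and $L\ge1$. For every regular state and all $\phi(0),\dot\phi(0)$, equations (2)–(5) have a unique solution for all $t\ge0$. There is a solution $(\phi_*,\sigma)$ of (8) such that*

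$$
\phi(t)\to\phi_*,\qquad M^2(t)\to\sigma>0,\qquad G(p,t)\to G_\sigma(p)\quad\text{for every }p>0. \tag{10}
$$

*The convergence is exponential, except possibly when $\kappa=g/3$ and $m^2=m_c^2$.*

In particular, the symmetric solution attracts all regular states when $m^2>m_c^2$, and it does so for every $m^2$ at large $N$. We shall show in turn that the solution stays bounded, that it forgets its initial state, that only a finite amount of work can be done on it, and that this forces $M^2$ to settle.

We begin with the short wavelengths. In conformal time $\eta=-e^{-t}$, the function $v=e^tq$ obeys $v''+(k^2+V)v=0$ with $V=u/\eta^2$, and $S$ is the covariance of $\sqrt{2k}\,(v,v'/k)$. This vector rotates with frequency $k$, up to a perturbation of norm $|V|/k$ whose integral is at most $\sup|u|/p$. Its propagator is therefore bounded as long as $p\ge1$. Separating the first order term of the Dyson series gives

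$$
\|S-1\|\le\frac Ck\Big|\int_{-1}^{\eta}Ve^{2ik\eta'}d\eta'\Big|+\frac C{p^2}\le\frac{C'}{p}\qquad(p\ge1).
$$

With Plancherel's theorem and the Schwarz inequality we obtain

$$
|x|\le Cp^{-2},\qquad \int_P^\infty|J|\,dp\le CP^{-1/2}\qquad(p,P\ge1), \tag{11}
$$

where $C$ depends only on $\sup|u|$ and on the initial state. Likewise, two bounded histories $u,\tilde u$ give values of $x$ which differ by at most $Cp^{-2}\int_0^t|u-\tilde u|$. For $p\le1$, equation (2) has bounded coefficients. Thus $y$ is a locally Lipschitz functional of the past of $u$, of Volterra type. Picard iteration gives a unique solution, which continues as long as $u,\phi,\dot\phi$ stay bounded.

Let us show that they do. With $D=\partial_t-p\,\partial_p$, equation (2) becomes

$$
Dx=x+J,\qquad DJ=4\varepsilon-4p^2x-2uG,\qquad D\varepsilon=-\varepsilon-\tfrac12uJ . \tag{12}
$$

Moreover $\frac d{dt}\int f\,d\mu=\int(Df-\theta f)\,d\mu$. By (9), (11) and (12), this applies to $f=x$ and $f=\varepsilon$, so $y$ and $\int\varepsilon\,d\mu$ are continuously differentiable. From (3),

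$$
E=\tfrac12\dot\phi^2+\tfrac12m^2\phi^2+\tfrac\kappa4\phi^4+\tfrac g2\phi^2y+\tfrac12(m^2-2)y+\tfrac g4y^2
\quad\text{obeys}\quad \dot E=-3\dot\phi^2+\tfrac12u\dot y . \tag{13}
$$

The uncertainty relation reads $J^2+4p^2x^2\le8G\varepsilon$. Denoting positive and negative parts by the indices $\pm$, we deduce

$$
|x|\le\sqrt{\varepsilon/p^3}+2\varepsilon/p^2,\qquad x_-\le\min\big(1/2p,\ \sqrt{\varepsilon/p^3}\big). \tag{14}
$$

Suppose that $\mathcal N=\int\varepsilon\,d\mu+\dot\phi^2+\phi^4+y^2$ is at most $B$ on an interval $[0,T]$, with $B\ge2$. Until the end of this estimate, constants depend only on $L,g,m^2$. Splitting the integral at $p=B$, we find from (14) that $\int x_-d\mu\le C\ln B$. It follows that

$$
y_-\le C\ln B,\qquad \int|x|\,d\mu\le C\sqrt B,\qquad u=g(\phi^2+y_+)+O(\ln B).
$$

For $P=B^{3/8}$, the uncertainty relation and (14) also give

$$
\int_{p>P}|x|\,d\mu\le CB^{1/4},\qquad \int_{p<2P}\big(|J|+p^2x_-\big)\,d\mu\le CB^{3/4}.
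$$

Let $\zeta$ be a fixed smooth function of $p/P$, which decreases from 1 to 0 between $P$ and $2P$. The quantity $\mathcal L=E+\phi\dot\phi+\int(\varepsilon+\frac14\zeta J)\,d\mu$ satisfies

$$
\begin{aligned}
\dot{\mathcal L}={}&-2\dot\phi^2-(m^2+\kappa\phi^2+gy)\phi^2-\int(1-\zeta+\theta)\,\varepsilon\,d\mu-\frac u2\int\theta x\,d\mu\\
&-3\phi\dot\phi+\int\Big[\frac u2(1-\zeta)x-\zeta p^2x-\frac{\zeta u}{4p}-\frac14(\theta\zeta+p\zeta')J\Big]d\mu .
\end{aligned} \tag{15}
$$

By the preceding bounds, the second line is at most $CB^{3/4}$, and $u\int\theta x\,d\mu\ge g\,(\inf\theta)\,y_+^2-C\sqrt B\ln B$. Hence, for some $c>0$,

$$
\dot{\mathcal L}\le-c\mathcal N+CB^{3/4},\qquad c\mathcal N-CB^{3/4}\le\mathcal L\le C\mathcal N+CB^{3/4}.
$$

Gronwall's lemma gives $\mathcal N(t)\le C\big(\mathcal N(0)+B^{3/4}\big)$ on $[0,T]$. If $B$ is large enough, this is less than $B$, so $\mathcal N$ never reaches $B$. The solution is therefore global and bounded. From now on constants may depend on the solution.

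Our next task is to show that long wavelengths decay, although $M^2$ may be negative at times. Since $y$ is bounded, (11) shows that $\int_{p<1}(\Gamma_k)_{11}k^2dk$ is bounded. For $p\le1$, the solutions of (2) satisfy $q(t)^2+\dot q(t)^2\le C\int_t^{t+1}q^2$. For $p\ge1$, we have $e^{3t}\,\mathrm{tr}\,\Gamma_k\le Cp$. Thus

$$
\int(1+p)^{-5}\,\mathrm{tr}\,\Gamma_k(t)\,k^2dk\le C . \tag{16}
$$

Together with (11) and (12), this shows that $\dot y$ and $\dot u$ are bounded.

Take a smooth radial function $F(\mathbf r)$ of compact support, equal to 1 for $r\le1$ and of zero integral. The past light cone of the origin lies in $r<1$. Data proportional to $F$ at time $s$ therefore evolve at the origin like constant data:

$$
Z_0(t,s)=\frac{e^{-3s}}{2\pi^2}\int\hat F(ke^{-s})\,Z_k(t,s)\,k^2dk .
$$

The smaller eigenvalue of $\Gamma_k(s)$ is at least $\det\Gamma_k(s)/\mathrm{tr}\,\Gamma_k(s)$. Hence $\|Z_k(t,s)\|^2\le4e^{6s}\,\mathrm{tr}\,\Gamma_k(s)\,\mathrm{tr}\,\Gamma_k(t)$. The Schwarz inequality and (16) at time $s$ give

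$$
\|Z_0(t,s)\|^2\le C\int|\hat F(ke^{-s})|\,\mathrm{tr}\,\Gamma_k(t)\,k^2dk .
$$

Since $\hat F(0)=0$, we have $\int_0^t|\hat F(ke^{-s})|\,ds\le C(1+p)^{-5}$. By (16) at time $t$, it follows that $\int_0^t\|Z_0(t,s)\|^2ds\le C$.

We now apply the classical argument of Barbashin and Datko [15]. Because (2) has bounded coefficients at $k=0$, the last inequality implies that $Z_0$ is bounded. The composition law then gives

$$
(t-s)\|Z_0(t,s)\|^2\le C\int_s^t\|Z_0(t,s')\|^2ds'\le C' .
$$

So $\|Z_0\|\le1/2$ after a fixed time, and $Z_0$ decays exponentially. The term $p^2$ in (2) is integrable in time, and Gronwall's lemma yields, for some $\gamma\in(0,\frac12)$,

$$
\|Z_k(t,s)\|\le Ce^{-\gamma(t-s)}\qquad(t\ge s,\ ke^{-s}\le1). \tag{17}
$$

In particular $G\le Cp^{2\gamma-3}$ for $e^{-t}\le p\le1$, and the modes $k\le1$ contribute $O(e^{-2\gamma t})$ to $y$.

For any history $u$ vanishing in the remote past, let $y[u]$ be the value of (4) obtained by starting from the conformal vacuum. Extend our solution $u$ to a $C^1$ function vanishing for $t\le-1$. At $t=0$, the matrices $S$ of the actual state and of the state prepared in this way differ by $O(1/k)$ for $k\ge1$. Both evolve by the same linear equation. Their kernels thus differ by $O(e^{-t}p^{-2})$ for $p\ge1$, and by $O(e^{-t}p^{2\gamma-4})$ for $e^{-t}\le p\le1$. Consequently

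$$
|y(t)-y[u](t)|\le Ce^{-2\gamma t}. \tag{18}
$$

Let $u_T$ be $u$ multiplied by a fixed smooth function of $t-T$, which switches it off between $T$ and $T+1$. The bound (17) holds uniformly for these histories and for all real $s\le t$, since $M^2=2$ outside $[-1,T+1]$. So $y[u_T]$ is uniformly bounded. Using (18), an integration by parts and (13), we find

$$
\frac12\int\dot u_T\,y[u_T]\,dt+3\int_0^T\dot\phi^2dt\le C, \tag{19}
$$

with $C$ independent of $T$.

The first term in (19) is the work done per unit volume in a cyclic process. We now bound it from below for an arbitrary $C^1$ history $u$ of compact support. The ball $r<1$ is the static patch, and translations of $t$ at fixed $\mathbf r$ are its time translations. We use the theorem that every Bunch–Davies state is thermal there, at temperature $1/2\pi$ [11]. For one partial wave in the conformal vacuum, this means that

$$
\psi^0(t)=\int_0^\infty\!\big(e^{-i\omega t}h_\omega b_\omega+\text{h.c.}\big)d\omega,\qquad \langle b^\dagger_\omega b_{\omega'}\rangle=n(\omega)\,\delta(\omega-\omega'),\qquad n(\omega)=\frac1{e^{2\pi\omega}-1},
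$$

where $h_\omega(r)$ are the static modes. For $\ell=0$,

$$
h_\omega(r)=\frac{(1+r)^{i\omega}-(1-r)^{i\omega}}{\sqrt{4\pi\omega}} . \tag{20}
$$

We work in $L^2(0,1)$, with scalar product $(f_1,f_2)=\int\bar f_1f_2\,dr$. Let $W(t)$ be the operator with kernel $\langle\psi^0(t,r)\psi^0(0,r')\rangle$, and let $R(t)$ have the kernel $-2\,\mathrm{Im}\,W(t)$. The ball contains its own causal past, so the perturbed field is

$$
\psi(t)=\psi^0(t)-\int_{-\infty}^tR_u(t,s)\,u(s)\,\psi^0(s)\,ds,\qquad
R_u(t,s)=R(t-s)-\int_s^tR(t-t')\,u(t')\,R_u(t',s)\,dt' . \tag{21}
$$

Up to a phase, the amplitude for scattering from $\omega'$ to $\omega$ is

$$
\mathcal A(\omega,\omega')=\int u(t)\,e^{i(\omega-\omega')t}(h_\omega,h_{\omega'})\,dt-\iint_{s<t}u(t)u(s)\,e^{i\omega t-i\omega's}\big(h_\omega,R_u(t,s)h_{\omega'}\big)\,ds\,dt .
$$

We claim that, with $\mathcal A$ computed in the wave $\ell=0$,

$$
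\frac{2\pi}3\int\dot u\,y[u]\,dt\ \ge\iint_{\omega>\omega'>0}d(\omega,\omega')\,|\mathcal A(\omega,\omega')|^2\,d\omega\,d\omega',
\qquad d(\omega,\omega')=\int_{\omega'}^{\omega}\big(n(\omega')-n(\xi)\big)d\xi>0 . \tag{22}
$$

To prove this, we first replace a given partial wave by a finite system. We project on finitely many elements of a real orthonormal basis of smooth functions supported in $(0,1)$. We then replace the frequency integral by a Riemann sum with nodes $\omega_i>0$ and spacing $\Delta\omega$. The result is a set of thermal oscillators with hamiltonian $\sum\omega_ib_i^\dagger b_i+\frac12u(t)\int_0^1\psi^2dr$. It obeys (21) with the approximate $W$.

Its evolution is a Bogoliubov transformation, $b_i^{\rm out}=\sum_j(\alpha_{ij}b_j+\beta_{ij}b_j^\dagger)$. The Heisenberg equations give $\alpha_{ij}=\delta_{ij}-i\,\Delta\omega\,\mathcal A(\omega_i,\omega_j)$, with the approximate $\mathcal A$. Since $\alpha$ is a square matrix and $\alpha\alpha^\dagger=1+\beta\beta^\dagger$, we have $\|\alpha z\|\ge\|z\|$ for every vector $z$. The work equals the gain in energy. Dropping the positive terms in $|\beta_{ij}|^2$, we get

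$$
\frac12\int\dot u\,y_\ell\,dt\ \ge\ \sum_{ij}\omega_i\,n(\omega_j)\big(|\alpha_{ij}|^2-\delta_{ij}\big)
=\int_0^\infty\!d\xi\int_0^\infty\!d\xi'\,|n'(\xi')|\sum_{\omega_i>\xi,\ \omega_j<\xi'}\big(|\alpha_{ij}|^2-\delta_{ij}\big).
$$

For $\xi<\xi'$ the last sum is nonnegative. Indeed, let $N_0$ be the number of nodes between $\xi$ and $\xi'$. Consider the vectors $z$ supported on $\omega_j<\xi'$ for which $(\alpha z)_i=0$ whenever $\omega_i\le\xi$. They form a space of dimension at least $N_0$. On this space the block $\omega_i>\xi$, $\omega_j<\xi'$ of $\alpha$ does not decrease norms, so the squared moduli of its entries add up to at least $N_0$. This step is a variant of known majorization properties of symplectic matrices [16]. The remaining region $\xi>\xi'$ contributes exactly $\sum_{\omega_i>\omega_j}d(\omega_i,\omega_j)|\alpha_{ij}|^2$.

We must still remove the approximations. With $\hat\jmath(z)=zj_\ell(z)$, the conformal modes give

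$$
W(t;r,r')=\frac1\pi\int_0^\infty\frac{dk}k\,\hat\jmath(ke^{-t}r)\,\hat\jmath(kr')\,e^{ik(e^{-t}-1)} .
$$

Apply Plancherel's theorem for the Hankel transform in $r'$, together with $|\hat\jmath(z)|\le C\min(1,z)$. It shows that $W(t)$ is a Hilbert–Schmidt operator, continuous in $t$ in that norm. Its projections thus converge to it in that norm, uniformly on bounded time intervals. For a fixed projection, the frequency integral is absolutely convergent with a continuous integrand, so suitable Riemann sums converge in the same sense.

The Volterra series for $R_u$ converges in Hilbert–Schmidt norm and depends continuously on $W$. By (21), $y_\ell$ is a sum of time integrals of traces, each containing at least two Hilbert–Schmidt factors. So $y_\ell$ converges. For $\ell=0$, $\mathcal A$ also converges, uniformly on compact sets of positive frequencies. In the limit, the work is nonnegative in each partial wave, and for $\ell=0$ it is at least the right hand side of (22). Summing with (6) proves (22).

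We return to our solution. From (19) and (22), $\dot\phi$ is square integrable, and the right hand side of (22) is bounded for the histories $u_T$, uniformly in $T$. We shall deduce that $u$ is asymptotically constant.

Let $f_i(s)=\int\tilde f_i(\omega)e^{-i\omega s}d\omega$, $i=1,2$, where the spectra $\tilde f_i$ are smooth with compact supports in $(0,\infty)$. We require the support of $\tilde f_1$ to lie strictly above that of $\tilde f_2$. By (20), the corresponding wave packets are

$$
\Psi_i(t,r)=f_i\big(t-\ln(1+r)\big)-f_i\big(t-\ln(1-r)\big).
$$

Their norms decrease faster than any power of $|t|$. The smeared amplitude is

$$
\mathcal A[u]=\int u\,(\Psi_1,\Psi_2)\,dt-\iint_{s<t}u(t)u(s)\big(\Psi_1(t),R_u(t,s)\Psi_2(s)\big)\,ds\,dt . \tag{23}
$$

Translating $u$ by $\tau$ multiplies $\mathcal A(\omega,\omega')$ by $e^{-i(\omega-\omega')\tau}$, and $d(\omega,\omega')$ is bounded below on the product of the two supports. Plancherel's theorem in $\tau$ and the Schwarz inequality therefore give

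$$
\int\big|\mathcal A[u_T(\cdot+\tau)]\big|^2d\tau\le C(f_1,f_2). \tag{24}
$$

To take limits in (23) we need a uniform bound on $\|R_u(t,s)\|$. This operator multiplies the Fourier transform of a source by $[Z_k(t,s)]_{12}$ and evaluates the result at $e^{s-t}\mathbf r$. Let $p'=ke^{-s}$. Combining the short wavelength estimate with (17), we have

$$
|[Z_k]_{12}|\le C(1+p')^{\gamma-2}e^{-\gamma(t-s)}\quad(p'\le e^{t-s}),\qquad |[Z_k]_{12}|\le Ce^{s-t}/p'\quad(p'\ge e^{t-s}). \tag{25}
$$

The first part of the multiplier is uniformly square integrable over $\mathbb R^3$, so it maps $L^2$ boundedly into bounded functions. The second part, including the dilation, has norm at most $Ce^{3(t-s)/2}e^{-2(t-s)}$ in $L^2$. Thus $\|R_u(t,s)\|\le C$ for all the $u_T$, their translates and their limits. By dominated convergence, (23) is continuous on this family under locally uniform convergence. By Fatou's lemma, (24) holds for $u$ itself.

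Take any sequence $\tau_n\to\infty$. Since $u$ and $\dot u$ are bounded, a subsequence of $u(\cdot+\tau_n)$ converges locally uniformly to a bounded function $\bar u$. The tails of the integral (24) tend to zero, so the continuous function $\mathcal A[\bar u(\cdot+\tau)]$ vanishes. In particular $\mathcal A[\bar u]=0$ for all allowed $f_1,f_2$.

Now multiply both $f_i$ by $e^{-i\Omega s}$ and let $\Omega\to\infty$. The original spectra then only need to be ordered, not positive. By the Riemann–Lebesgue lemma, $\Psi_2(s)$ tends weakly to zero. Since $R_{\bar u}(t,s)$ is compact, the second term of (23) disappears by dominated convergence. In the first term, the cross products carry the factors $[(1+r)/(1-r)]^{\pm i\Omega}$ and also disappear. We are left with

$$
\int\overline{f_1(s)}\,f_2(s)\,\rho(s)\,ds=0,\qquad \rho(s)=\int_0^2\bar u(s+\ln z)\,dz .
$$

Let the spectrum of $f_2$ shrink to the origin, so that $f_2\to1$ boundedly. Then $\rho$ is orthogonal to every $f_1$ of positive spectrum. As $\rho$ is real, its Fourier transform is supported at zero. As $\rho$ is also bounded, it is constant. Finally $\rho'+\rho=2\bar u(s+\ln2)$, so $\bar u$ is a constant, which we call $\sigma-2$. The bound (17) survives in the limit and forces $\sigma>0$.

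A mode of momentum $p$ at time $t+\tau_n$ had $S=1+O(1/P)$ when its momentum was $P$. Since then it has evolved with a squared mass tending to $\sigma$. Letting first $n$ and then $P$ go to infinity, we get $G(p,t+\tau_n)\to G_\sigma(p)$. The bounds (11) and (17) then give $y(t+\tau_n)\to I(\sigma)$.

Since $\dot\phi$ is square integrable and $\ddot\phi$ is bounded, $\dot\phi\to0$. Along a further subsequence, $\phi(\cdot+\tau_n)$ tends to a constant $\phi_*$, and equations (3), integrated over a unit time, become (8). Every limit point of the bounded curve $(\phi,M^2)$ therefore solves (8). The set of limit points is connected, and (8) has finitely many solutions. There is thus a single limit point, which proves (10).

Let us now examine the rate of convergence. Put $X_1=\phi-\phi_*$ and $X_2=M^2-\sigma$, and let $\Gamma_k^\sigma$ be the self similar covariance. Duhamel's formula for $\Gamma_k-\Gamma_k^\sigma$, with the initial term estimated as in (18), gives

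$$
y(t)-I(\sigma)=-\int_0^tK(t,s)X_2(s)\,ds+O(e^{-2\gamma t}), \tag{26}
$$

$$
K(t,s)=\frac1{\pi^2}\int w(ke^{-t})\,[Z_k(t,s)]_{12}\,[Z_k(t,s)\Gamma^\sigma_k(s)]_{11}\,k^2dk .
$$

Use $p'=ke^{-s}$ as the variable. For $p'\ge1$, the factor $e^{3s}[Z_k\Gamma_k^\sigma]_{11}$ also obeys the bounds (25), so the integrand is at most $Cp'^{\,2\gamma-2}e^{-2\gamma(t-s)}$. For $p'\le1$ it is at most $Cp'^2\,\mathrm{tr}\,\Gamma^\sigma_{p'}(0)\,e^{-2\gamma(t-s)}$. Both bounds are integrable. Hence $|K|\le Ce^{-2\gamma(t-s)}$, and $K(t,t-\tau)$ tends to the linear response kernel $K_\sigma(\tau)$ of the Bunch–Davies state. The equations become

$$
\ddot X_1+3\dot X_1+\sigma X_1-g\phi_*\,K_\sigma*X_2=r_1,\qquad X_2+g\,K_\sigma*X_2-2g\phi_*X_1=r_2 . \tag{27}
$$

The remainders consist of terms $O(e^{-2\gamma t})$, terms at least quadratic in $X$, and terms containing $K-K_\sigma$. If $\Pi(z)$ is the Laplace transform of $K_\sigma$, the determinant of the linear system is

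$$
\mathcal D(z)=(z^2+3z+\sigma)(1+g\Pi)-2g^2\phi_*^2\,\Pi .
$$

For $\omega>0$, the Kubo formula in the thermal state expresses $-\mathrm{Im}\,\Pi(i\omega)$ as a sum of nonnegative pair creation and scattering terms. The scattering term for $\ell=0$ is a positive multiple of

$$
\int_0^\infty\big(n(\omega')-n(\omega'+\omega)\big)\,\big|(h^\sigma_{\omega'+\omega},h^\sigma_{\omega'})\big|^2d\omega' ,
$$

where $h^\sigma$ are the static modes of squared mass $\sigma$. In the variable $r_*=\operatorname{artanh}r$, they feel the integrable potential $(\sigma-2)/\cosh^2r_*$, so they approach (20) at high frequency. Thus

$$
4\pi\omega'\,\big|(h^\sigma_{\omega'+\omega},h^\sigma_{\omega'})\big|\to\Big|\int_0^2z^{-i\omega}dz\Big|=\frac2{\sqrt{1+\omega^2}}\qquad(\omega'\to\infty),
$$

and $\mathrm{Im}\,\Pi(i\omega)<0$. It follows that $1+g\Pi\neq0$ and

$$
\mathrm{Im}\,\frac{\mathcal D(i\omega)}{1+g\Pi}=3\omega-\frac{2g^2\phi_*^2\,\mathrm{Im}\,\Pi}{|1+g\Pi|^2}>0 .
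$$

At the origin $\Pi(0)=-I'(\sigma)$, as one sees by applying (26) to a nearby constant mass. Hence $\mathcal D(0)=\sigma(1-gI')>0$ for the symmetric solution. For a broken solution $\mathcal D(0)=\sigma(1+2gI')$, which vanishes only at $m^2=m_c^2$.

Apart from that case, $\mathcal D$ has no zero in a strip around the imaginary axis. We use Wiener's lemma with exponential weights [17]. It states that an operator $1+k*$, with $e^{\gamma'|t|}k$ integrable and a Laplace symbol which does not vanish for $|\mathrm{Re}\,z|\le\gamma'$, has an inverse of the same form. Applied to $\mathcal D/(z^2+3z+\sigma)$ with a small $\gamma'\in(0,\gamma)$, it shows that the linear system in (27) has an inverse which is bounded, uniformly in $j$, in the norms

$$
\|X\|_j=\sup_t\,\min(e^{\gamma't},j)\,|X(t)| .
$$

Multiply $X$ by a smooth step located at a late time $t_0$. The new remainders obey $\|r\|_j\le C(t_0)+\epsilon(t_0)\|X\|_j$, where $\epsilon(t_0)\to0$ as $t_0\to\infty$. For large $t_0$, $\|X\|_j$ is therefore bounded uniformly in $j$, that is, $X=O(e^{-\gamma't})$. Duhamel's formula gives the same rate for $G(p,t)$ at fixed $p$. This completes the proof of the main result.

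The same determinant decides which solutions are linearly stable. For the lighter broken pair $\mathcal D(0)<0$, so $\mathcal D$ has a positive zero and the pair is unstable. For the symmetric solution and the heavier broken pair, replace $\Pi$ by $\vartheta\Pi$ with $0\le\vartheta\le1$. The inequalities above show that no zero crosses the imaginary axis, and none can come from infinity since $\Pi$ vanishes there. At $\vartheta=0$ there is no zero in the right half plane, so these solutions are linearly stable.

It remains to discuss renormalization. Define

$$
y_R=\int\Big[x+\frac{u}{4(1+p^2)^{3/2}}\Big]\frac{p^2dp}{2\pi^2},\qquad c_L=\int\frac{d\mu}{4(1+p^2)^{3/2}} . \tag{28}
$$

In terms of $y+c_Lu$, equations (3) keep their form, with

$$
\frac1{g_R}=\frac1g+c_L,\qquad \frac{m_R^2-2}{g_R}=\frac{m^2-2}{g},\qquad g_R-\kappa_R=g-\kappa .
$$

The equations without cutoff are thus (2) and (3), with $y_R$ in place of $y$. We allow any real $m_R^2$, $\kappa_R$ and $g_R\ne0$.

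Suppose that $u,\dot u,\ddot u$ are bounded. Direct substitution shows that the matrix

$$
S^{\rm ad}=\begin{pmatrix}1-V/2k^2&-V'/4k^3\\-V'/4k^3&1+V/2k^2\end{pmatrix}
$$

solves the equation for $S$ up to $O(k^{-3}\eta^{-4})$ when $p\ge1$. We impose the first condition in (9) and the adiabatic condition $S=S^{\rm ad}+O(k^{-3})$ at $t=0$. Then $S=S^{\rm ad}+O(p^{-3})$ at all times. Hence $x=-u/4p^3+O(p^{-4})$, and (28) converges. The same holds for states prepared from the conformal vacuum by a history bounded in $C^2$.

For $C^2$ histories of compact support, dominated convergence gives $y[u]+c_Lu\to y_R[u]$ as $L\to\infty$. The counterterm does no work, since $\int\dot u\,u\,dt=0$, and the right hand side of (22) is independent of $L$. Thus (22) holds for $y_R$.

If $\phi$ is also bounded, so are $y_R$, $\dot\phi$ and $E$, by (3). The derivations of (16) and (17) are then unchanged, with the new estimate on $x$ in place of (11). We extend $u$ to negative times as a $C^2$ function. The actual and prepared kernels now differ by $O(e^{-3t}p^{-4})$ for $p\ge1$, so (18) and (19) hold for $y_R$. The argument leading from (19) and (22) to (10) then applies as before. The limit of $I(\sigma)+c_L(\sigma-2)$ is strictly convex by (7), so the renormalized gap equations again have finitely many solutions. We have obtained the following result.

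*Every solution of the renormalized equations with such initial data, for which $\phi$, $M^2$ and the first two derivatives of $M^2$ remain bounded, converges to a self similar solution in the sense of (10).*

Here boundedness is an assumption. We do not expect that it can be dropped, because the theory without cutoff has a Landau pole.

To conclude, the self similar solutions of [1] are the only possible end points of the mean field evolution in de Sitter space. With the cutoff (5) there is no blow up, no limit cycle and no chaotic attractor, at any coupling. At large $N$ the symmetry is restored exponentially fast from every regular state. We have not treated a sharp cutoff, for which (6) is lost, or inhomogeneous states, and we have not determined the basins of attraction below $m_c^2$. The stability of the broken solutions is a property of the gaussian approximation, which omits the jumps between wells that restore the symmetry of a single field [8].
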